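\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proof}{\noindent\textit{Proof.} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{subsection}

\begin{document}
\begin{center}
{\bf INCOMPLETE POTENTIALS OF HIERARCHICAL RANDOM WALKS:\\
A SHORT PROOF OF THE EXACT ASYMPTOTICS}\\[.4cm]
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
Dawson, Gorostiza and Wakolbinger determined the growth of the powers of the incomplete potential operator for hierarchical random walks in critical cases. A short proof of their result is given, in which all cases reduce to the same two geometric series. The proof does not use their monotonicity assumption, covers every integer power, and yields a bounded error term.
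\end{abstract}

\noindent{\bf Mathematics Subject Classifications (2020):} 60G50, 60B15, 60J45.

\medskip
\noindent{\bf Key words:} hierarchical group, hierarchical random walk, incomplete potential operator, degree, lacunary series.

\section{Introduction}

Let $G_t=\int_0^tT_s\,ds$ be the {\it incomplete potential operator} of a random walk with semigroup $T_s$, and let $G=G_\infty$ be its Green operator. When a power of $G$ is infinite, one asks how fast the same power of $G_t$ grows. The answer gives the norming for occupation time fluctuations of branching systems \cite{DGW01}.

Dawson, Gorostiza and Wakolbinger \cite{DGW05} answered this question for a family of walks on the hierarchical group of order $N$, described by a number $\mu>0$ and a positive sequence $(d_j)$. They assumed that $(d_j)$ is non-decreasing and that $\sum_jd_j^{-\mu}=\infty$. They showed that the values at the origin of $G_t$, $G_t^2$ and $G_t^2G$ (for $\mu=1,2,3$ respectively), and of a fractional analogue of $G_t^\mu$ (for every $\mu$), are asymptotic to an explicit constant times
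$$\sum_{0\le j\le\mu\log t/\log N}d_j^{-\mu}.$$
This is Proposition 3.3.1 of \cite{DGW05}. We regard it as the main result of that paper: it is singled out in the introduction, and the new occupation time limits there rest on it.

The proof in \cite{DGW05}, which is the only one we know of, goes through Laplace transforms. The transform is computed and approximated in two stages, the resulting partial sum is shown to be slowly varying by means of the monotonicity of $(d_j)$, and Karamata's Tauberian theorem is applied. This is done separately for $G_t$, for $G_t^2$ and for the fractional operator, where $\mu<1$ and $\mu>1$ are distinguished. The case of $G_t^2G$ is stated to be similar.

We avoid the transform, the slow variation and the Tauberian theorem. Integrating the return probability term by term shows that each of the quantities above is, up to the constant, the series $\sum_jd_j^{-\mu}$ with its terms damped by factors in $[0,1]$. Replacing these factors by $1$ up to the index $\mu\log t/\log N$, and by $0$ beyond it, costs at most two geometric series. Hence the error is bounded, and the only hypothesis needed is $\inf_jd_j>0$. The whole proof consists of Lemma \ref{lem}, which derives the return probability from the definition of the walk, and Proposition \ref{main}. It relies on no result from the references.

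The ingredients have precedents. The formula for the transition probabilities goes back to Sawyer and Felsenstein \cite{SF} and Fleischmann and Greven \cite{FG}. We derive it with the eigenfunctions used by Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW} (see also \cite{BCW}). For geometric jump probabilities, series with damping factors $1-e^{-u}$ appear in \cite{DGW01}, and Molchanov and Vainberg (\cite{MV}, Proposition 2.7) split the series for the return probability at the index used here. The Laplace transform is split at the corresponding index in \cite{DGW05}. Comparing a damped series with a partial sum is a classical device, due to Tauber \cite{T} and familiar for lacunary series. Our observation is that this comparison, applied directly in the time variable, gives the entire result.

Section 2 contains the definitions and the transition probabilities. In Section 3 we prove the asymptotics, and then, as a complement, express them in terms of the jump probabilities.

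\section{Hierarchical random walks}

\subsection{The walks and their incomplete potentials}

Fix an integer $N\ge2$. The {\it hierarchical group} $\Omega_N$ is the direct sum $\bigoplus_{i\ge1}\mathbb Z/N\mathbb Z$. Put $|0|=0$ and $|x|=\max\{i:x_i\ne0\}$ for $x\neq0$. The ball $B_j=\{x:|x|\le j\}$ is a subgroup with $N^j$ elements.

\begin{definition}\rm
Let $\mu>0$ and $q=N^{-1/\mu}$. Let $c_0,c_1,\ldots$ be positive numbers with $D^{-1}:=\sum_jc_jq^j<\infty$. The {\it $(\mu,(c_j),N)$-random walk} jumps at rate $1$ with step distribution
$$\sigma=\sum_{i\ge1}r_i\sigma_i,\qquad r_i=Dc_{i-1}q^{i-1},$$
where $\sigma_i$ is the uniform distribution on $B_i\setminus B_{i-1}$.
\end{definition}

For $j\ge0$ put
\begin{equation}\label{dj}
d_j=\frac N{N-1}\,c_j+\sum_{i\ge1}q^ic_{j+i},\qquad
\lambda_j=\frac N{N-1}\,r_{j+1}+\sum_{i>j+1}r_i=Dd_jq^j .
\end{equation}
Here $D$ and $d_j$ are as in \cite{DGW05}, where $\lambda_j$ is called $h_{j+1}$.

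\begin{definition}\rm
Let $p_t(x,y)$ be the transition probability of the walk. For $0<t\le\infty$ and $\zeta>0$ put
$$G_t(x,y)=\int_0^tp_s(x,y)\,ds,\qquad
g_t^{(\zeta)}=\frac1{\Gamma(\zeta)}\int_0^ts^{\zeta-1}p_s(0,0)\,ds,$$
and $G=G_\infty$. Products and integer powers of kernels are matrix products. The {\it degree} of the walk is $\gamma=\sup\{\zeta>-1:g_\infty^{(\zeta+1)}<\infty\}$. It is written $\gamma^-$ when $g_\infty^{(\gamma+1)}=\infty$.
\end{definition}

\subsection{Transition probabilities}

Let $\nu_j$ be the uniform distribution on $B_j$, viewed as a function on $\Omega_N$, and let $\psi_j=\nu_j-\nu_{j+1}$.

\begin{lemma}\label{lem}
We have $p_t(0,y)=\sum_{j\ge0}e^{-\lambda_jt}\psi_j(y)$. In particular,
\begin{equation}\label{pt}
p_t(0,0)=\frac{N-1}N\sum_{j\ge0}N^{-j}e^{-\lambda_jt}.
\end{equation}
\end{lemma}

\begin{proof}
The balls are nested subgroups, so $\nu_i*\nu_j=\nu_{\max(i,j)}$. Since $\sigma_i=(N\nu_i-\nu_{i-1})/(N-1)$, the convolution $\sigma_i*\psi_j$ equals $\psi_j$ for $i\le j$, equals $-\psi_j/(N-1)$ for $i=j+1$, and vanishes for $i>j+1$. Thus $\sigma*\psi_j=(1-\lambda_j)\psi_j$, and convolution with $p_t(0,\cdot)=e^{-t}\sum_mt^m\sigma^{*m}/m!$ multiplies $\psi_j$ by $e^{-\lambda_jt}$. Apply this to the uniformly convergent telescoping series ${\bf 1}_{\{0\}}=\sum_{j\ge0}\psi_j$.
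\end{proof}

\section{Growth of incomplete potentials}

\subsection{Exact asymptotics}

For $t\ge1$ put
$$n=n(t)=\left\lfloor\frac{\mu\log t}{\log N}\right\rfloor,\qquad
K=\frac{N-1}{ND^\mu},\qquad S_t=K\sum_{j=0}^{n}d_j^{-\mu}.$$

\begin{proposition}\label{main}
Assume $\inf_jd_j>0$. Then, uniformly in $t\ge1$:

\noindent
(a) if $\mu$ is an integer and $k\in\{1,\ldots,\mu\}$,
$$(G_t^kG^{\mu-k})(0,0)=S_t+O(1);$$
(b) for every $\mu>0$,
$$g_t^{(\mu)}=S_t+O(1).$$
In particular, if $\sum_jd_j^{-\mu}=\infty$, each left-hand side is asymptotic to $S_t$ as $t\to\infty$.
\end{proposition}

A non-decreasing sequence $(d_j)$ has $\inf_jd_j=d_0>0$. So Proposition 3.3.1 of \cite{DGW05} is contained in (b) and the cases $(\mu,k)=(1,1),(2,2),(3,2)$ of (a).

\medskip
\begin{proof}
Let $F_t$ be the left-hand side in (a) or (b). In case (a), by the semigroup property, $F_t$ is the integral of $p_{s_1+\cdots+s_\mu}(0,0)$ over $[0,t]^k\times[0,\infty)^{\mu-k}$. Put $b_j=Dd_j$ and $b=\inf_jb_j>0$, so that $\lambda_j=b_jq^j$ and $N^{-j}\lambda_j^{-\mu}=b_j^{-\mu}$. Integrating the positive series (\ref{pt}) term by term gives
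\begin{equation}\label{series}
F_t=\frac{N-1}N\sum_{j\ge0}b_j^{-\mu}\,\Phi(b_jq^jt),
\qquad\mbox{while}\qquad
S_t=\frac{N-1}N\sum_{j=0}^nb_j^{-\mu}.
\end{equation}
Here
$$\Phi(u)=(1-e^{-u})^k\ \mbox{ in (a)},\qquad
\Phi(u)=\frac1{\Gamma(\mu)}\int_0^uv^{\mu-1}e^{-v}\,dv\ \mbox{ in (b)}.$$
In both cases there are constants $C$ and $a\in(0,\mu]$ such that
\begin{equation}\label{Phi}
0\le\Phi(u)\le Cu^a,\qquad 0\le1-\Phi(u)\le C/u,\qquad u>0.
\end{equation}
Indeed, in (a) we have $\Phi(u)\le u^k$ and $1-\Phi(u)\le ke^{-u}\le k/u$. In (b) we have $\Phi(u)\le u^\mu/\Gamma(\mu+1)$, and $1-\Phi(u)\le\mu/u$ by Markov's inequality.

Now compare the two sums in (\ref{series}) term by term. By the definition of $n$ we have $q^{n+1}t<1\le q^nt$, so (\ref{Phi}) yields
\begin{equation}\label{geom}
\begin{aligned}
b_j^{-\mu}\bigl(1-\Phi(b_jq^jt)\bigr)&\le Cb_j^{-\mu-1}(q^jt)^{-1}\le Cb^{-\mu-1}q^{\,n-j},&\quad&j\le n,\\
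b_j^{-\mu}\,\Phi(b_jq^jt)&\le Cb_j^{a-\mu}(q^jt)^{a}\le Cb^{a-\mu}q^{\,a(j-n-1)},&&j>n.
\end{aligned}
\end{equation}
Summing the two geometric series, we obtain
$$|F_t-S_t|\le\frac{Cb^{-\mu-1}}{1-q}+\frac{Cb^{a-\mu}}{1-q^a},$$
and this bound does not depend on $t$.
\end{proof}

\begin{corollary}\label{deg}
If $\inf_jd_j>0$ and $\sum_jd_j^{-\mu}=\infty$, the walk has degree $(\mu-1)^-$.
\end{corollary}

\begin{proof}
By (\ref{pt}), $g_\infty^{(\zeta)}=\frac{N-1}{ND^\zeta}\sum_jq^{(\mu-\zeta)j}d_j^{-\zeta}$. This is finite for $\zeta<\mu$. It is infinite for $\zeta=\mu$, and hence, by the definition of $g_\infty^{(\zeta)}$, for all larger $\zeta$.
\end{proof}

\begin{remark}\rm
(a) The error $F_t-S_t$ tends to $0$ if and only if $d_j\to\infty$. If $d_j\to\infty$, the left-hand sides in (\ref{geom}) are at most $b_j^{-\mu}$, so they tend to $0$ for each fixed value of $j-n$, and dominated convergence applies. Conversely, $F_t$ is continuous, whereas $S_t$ jumps by $Kd_j^{-\mu}$ at $t=N^{j/\mu}$.

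\noindent
(b) Proposition \ref{main} also holds with $(0,0)$ replaced by any fixed pair $(x,y)$. Indeed, $\psi_j(y-x)=\psi_j(0)$ for $j\ge|y-x|$. By Lemma \ref{lem}, $p_s(x,y)-p_s(0,0)$ is therefore a finite linear combination of the functions $e^{-\lambda_js}$, each of which contributes a bounded amount.
\end{remark}

\subsection{Asymptotics in terms of the jump probabilities}

In the introduction of \cite{DGW05} the growth is described with $c_j$ in place of $d_j$. We deduce this form, with its constant, when $d_j/c_j$ is bounded. This is the condition under which Proposition 3.2.3 of \cite{DGW05} passes from $d_j$ to $c_j$, and Example \ref{ex} shows that it cannot be omitted. Put
$$A=\frac N{N-1}+\frac q{1-q}.$$

\begin{proposition}\label{cj}
Assume that $(c_j)$ is non-decreasing and $\sup_jd_j/c_j<\infty$. Then each quantity $F_t$ in Proposition \ref{main} satisfies
$$F_t=KA^{-\mu}\sum_{j=0}^{n(t)}c_j^{-\mu}+O(1).$$
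If moreover $\sum_jc_j^{-\mu}=\infty$, the walk has degree $(\mu-1)^-$.
\end{proposition}

\begin{proof}
The averages $m_j=(1-q)\sum_{i\ge0}q^ic_{j+i}$ satisfy
$$d_j=\frac N{N-1}\,c_j+\frac q{1-q}\,m_{j+1},\qquad
m_{j+1}-m_j=(1-q)(m_{j+1}-c_j)\ge0.$$
Hence $c_j\le d_j/A\le m_{j+1}\le Lc_j$ for some constant $L$. By the mean value theorem, used twice,
$$0\le c_j^{-\mu}-(d_j/A)^{-\mu}\le\mu c_j^{-\mu-1}(m_{j+1}-c_j)
\le\frac{L^{\mu+1}}{1-q}\bigl(m_j^{-\mu}-m_{j+1}^{-\mu}\bigr).$$
The right-hand side telescopes, so $\sum_j|A^{-\mu}c_j^{-\mu}-d_j^{-\mu}|<\infty$. Since $d_j\ge c_0$, Proposition \ref{main} and Corollary \ref{deg} give the assertions.
\end{proof}

\begin{corollary}
For a walk with $d_j=(j+1)^\beta$ we have, as $t\to\infty$,
$$F_t=\left\{\begin{array}{ll}
\displaystyle\frac K{1-\beta\mu}\left(\frac{\mu\log t}{\log N}\right)^{1-\beta\mu}+O(1),&0\le\beta<1/\mu,\\[.4cm]
K\log\log t+O(1),&\beta=1/\mu,\\[.15cm]
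O(1),&\beta>1/\mu.
\end{array}\right.$$
For $c_j=(j+1)^\beta$ the same holds with $KA^{-\mu}$ in place of $K$.
\end{corollary}

\begin{proof}
Apply Propositions \ref{main} and \ref{cj}, and compare $\sum_{j\le n}(j+1)^{-\beta\mu}$ with an integral. In the second case $d_j/c_j$ is bounded because $c_{j+i}/c_j\le(i+1)^\beta$.
\end{proof}

\begin{example}\label{ex}\rm
The first display of Subsection 3.3 in \cite{DGW05} states an upper bound on $d_j/c_j$ for every non-decreasing $(c_j)$. Monotonicity is not enough for this, nor for the conclusion of Proposition \ref{cj}. Take $N=2$, $\mu=1$, $n_0=0$, $n_{\ell+1}=n_\ell+2^{n_\ell}$, and
$$c_j=2^{n_\ell-\ell}\qquad\mbox{for}\quad n_\ell\le j<n_{\ell+1}.$$
Then $(c_j)$ is non-decreasing and $\sum_jc_j2^{-j}\le\sum_\ell2^{1-\ell}<\infty$, so the walk is well defined. Also $\sum_j1/c_j=\sum_\ell2^\ell=\infty$. For $n_\ell\le j<n_{\ell+1}$, the term $i=n_{\ell+1}-j$ in (\ref{dj}) gives $d_j\ge2^{j-\ell-1}$. Therefore
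$$G(0,0)=K\sum_j\frac1{d_j}\le K\sum_\ell2^{\ell+2-n_\ell}<\infty,$$
and the walk is transient. This does not affect Proposition 3.3.1 of \cite{DGW05}, which is formulated in terms of $(d_j)$.
\end{example}

\end{document}
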